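# Comparing average return probabilities, with and without an invariant coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons proved that random walk on a unimodular network has smaller expected return probability than random walk on a percolation subnetwork whose rates are smaller on average. We extend his theorem to non-constant densities and random speed measures, characterize equality, and prove a version that needs no invariance. We then determine, for Cayley graphs, when joint invariance of the two networks can be dropped: exactly when the graph is amenable. On every nonamenable Cayley graph the comparison fails by an unbounded factor, even after any linear change of time. This solves a problem of Fontes and Mathieu. We also give a negative answer to Lyons's question on rooted domination, already for finite unweighted graphs.

## 1. Introduction

A *network* is a countable, locally finite, simple graph with conductances $w(e)\ge0$ and masses $m(x)>0$. We take $m\equiv1$ unless stated otherwise. Put
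$$\mathcal E(f)=\sum_{xy\in E}w(xy)\,(f(x)-f(y))^2 .$$
Let $\Delta$ be the self-adjoint operator on $\ell^2(m)$ associated with the closure of $\mathcal E$ on finitely supported functions. Then $p_t(x,y)=(e^{-t\Delta}\mathbf 1_y)(x)$ is the transition function of the minimal walk with rates $w(xy)/m(x)$. It is the increasing limit of the transition functions of the walks killed on leaving finite sets [KL].

Write $u_x=\mathbf 1_x/\sqrt{m(x)}$ and $A(x,x)=\langle Au_x,u_x\rangle$. The return probability in a network $G$ is $p_t(x;G)=e^{-t\Delta_G}(x,x)$. For a random rooted network put $P_G(t)=\mathbf E\,p_t(o;G)$. Finite graphs are rooted uniformly. For unimodularity and the mass-transport principle, see [AL].

### 1.1 Previous results

Benjamini and Schramm showed that on a finite graph $P_G(t)$ is nonincreasing in the conductances [HH, Theorem 3.1]. Fontes and Mathieu [FM] proved the analogue for stochastically ordered stationary conductances on $\mathbb Z^d$, and their result extends to amenable Cayley graphs. Aldous and Lyons [AL, Theorem 5.1] proved it for jointly unimodular pairs of conductances. Lyons treated fractional tilings of finite graphs in [L17], and then proved the following theorem, which is the most general result of this kind known to us.

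A *percolation* on a unimodular network $(G,o)$ is a random weighted subgraph $H$ such that $(G,H,o)$ is jointly unimodular. Its conditional law $\mathbf P_G$ given $(G,o)$ does not depend on the root and commutes with isomorphisms. Weights of $H$ are extended by zero.

> **Theorem (Lyons [L18]).** Let $H$ be a percolation on a unimodular network $(G,o)$. Suppose that $\mathbf P_G(o\in H)$ is a constant $\alpha>0$, and that $\mathbf E_G[w_H(e)\mid o\in H]\le w_G(e)$ for all edges $e$ at $o$. Then for all $t>0$,
> $$\mathbf E\,p_t(o;G)\le \mathbf E[p_t(o;H)\mid o\in H].$$

Both open questions of [L18] ask whether joint invariance can be removed.

**Question 1 (Fontes and Mathieu).** Let $w_1\ge w_2$ be random positive conductances on a Cayley graph, each with an invariant law. Is $\mathbf E\,p_t(o;w_1)\le\mathbf E\,p_t(o;w_2)$?

Write $G\succcurlyeq H$ if two random rooted networks can be coupled so that $H$ is a subgraph of $G$ with the same root and no larger conductances.

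**Question 2 (Lyons).** If $G$ and $H$ are each unimodular and $G\succcurlyeq H$, is $P_G(t)\le P_H(t)$? For finite connected graphs this was asked in [L17, §4].

Domination is known to suffice for operator monotone functions of $\Delta$, and not to suffice for the convex function $(4-s)_+$ [L17, §4]. Mester [M] showed that on a particular Cayley graph, stochastically ordered invariant processes need not have an invariant monotone coupling. To our knowledge, both questions have remained open.

### 1.2 New results

Let $G$ be a network with masses $m$. Let $H$ be a random subgraph, possibly empty or disconnected, with its own masses $m_H$ and conductances $w_H$. Call $H$ *subordinate* to $G$ if
$$\mathbf E_G\,m_H(x)=m(x)\quad\text{and}\quad \mathbf E_G\,\mathcal E_H(f)\le\mathcal E_G(f) \tag{1}$$
for all vertices $x$ and all finitely supported $f$. For bounded Borel $F$ put
$$\bar F(x)=\frac{\mathbf E_G[\,m_H(x)\,F(\Delta_H)(x,x)\,]}{m(x)},$$
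and write $\bar p_t(x)$ for this when $F(s)=e^{-ts}$.

**Theorem A.**

(i) *Let $H$ be a percolation on a unimodular network $(G,o)$, almost surely subordinate to $G$. Then $\mathbf E\,F(\Delta_G)(o,o)\le\mathbf E\,\bar F(o)$ for every continuous, convex, nonincreasing $F:[0,\infty)\to[0,\infty)$. In particular,*
$$\mathbf E\,p_t(o;G)\le\mathbf E\,\bar p_t(o). \tag{2}$$
*Equality holds in (2) for some $t>0$ if and only if, almost surely, $p_s(y,x;H)=p_s(y,x;G)$ for all $s>0$, $y\in H$ and $x\in G$.*

(ii) *Let $H$ be subordinate to an arbitrary network $G$. Let $K$ be a finite vertex set, and let $\partial K$ be the set of its vertices with a neighbour outside $K$. Then*
$$\sum_{x\in K}p_t(x;G)\le\sum_{x\in K}\bar p_t(x)+|\partial K| .$$

(iii) *In the setting of (ii), for all $x$ and all $z>0$,*
$$\int_0^\infty e^{-zt}p_t(x;G)\,dt\le\int_0^\infty e^{-zt}\bar p_t(x)\,dt.$$

Lyons's theorem is the case of (2) in which $m_H=\mathbf 1_{V(H)}$ and $G$ has masses $\alpha$ and conductances $\alpha w_G$. (His hypotheses pass from the root to all vertices by [AL, Lemma 2.3].) For connected $G$ with positive weights, equality in his theorem therefore holds exactly when $H$ is almost surely empty or equal to $(G,w_G)$.

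Part (i) also allows the density $\alpha(x)=\mathbf P_G(x\in H)>0$ to vary. The walk on $G$ may then have any rates $q(x,y)\ge\mathbf E_G[w_H(xy)\mid x\in H]$ that are reversible with respect to $\alpha$. Taking $m_H(x)=\sum_y w_H(xy)$ covers constant-speed walks.

Our main result settles Question 1. A *monotone pair* on a transitive graph $G$ is a pair of random positive conductances $w_1\ge w_2$, each with an $\operatorname{Aut}(G)$-invariant law. Put $P_i(t)=\mathbf E\,p_t(o;w_i)$.

**Theorem B.** *Let $G$ be an infinite, connected, locally finite, unimodular transitive graph, for example an infinite Cayley graph.*

(a) *Let $G$ be amenable. Let $w$ be random conductances and $H$ a random weighted subgraph, each invariant in law under a transitive group of automorphisms. Suppose that under some coupling, not necessarily invariant, $\mathbf P(x\in H\mid w)=\alpha$ and $\mathbf E[w_H(e)\mid w]\le\alpha w(e)$ for all $x$ and $e$, where $\alpha>0$ is a constant. Then for all $t>0$,*
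$$\mathbf E\,p_t(o;w)\le\mathbf E[p_t(o;H)\mid o\in H].$$

(b) *Let $G$ be nonamenable. For every $C\ge1$ there is a monotone pair, taking only three positive values, with $P_1(C)>C\,P_2(1)$. There is also a single monotone pair with values in $(0,1]$ such that*
$$\limsup_{t\to\infty}\frac{P_1(Ct)}{P_2(t)}=\infty\qquad\text{for every }C\ge1 .$$

(c) *Let $G$ be nonamenable, and let $\tau$ have the Gamma$(a,1)$ distribution. Then $\mathbf E P_1(\tau)\le\mathbf E P_2(\tau)$ holds for all monotone pairs if and only if $a\le1$.*

Thus Question 1 has a positive answer for a Cayley graph if and only if the group is amenable. By (2), the pairs in (b) admit no invariant monotone coupling, so Mester's phenomenon occurs on every nonamenable Cayley graph.

Question 2 has a negative answer even for finite graphs.

**Theorem C.** *All conductances here equal $1$.*

(a) *For every $C$ there are finite connected simple graphs $G\succcurlyeq H$, with $H$ a three-dimensional discrete torus, and a time $t$ with $P_G(t)>C\,P_H(t)$.*

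(b) *Let $d\ge3$, and let $g:[1,\infty)\to(0,\infty)$ be nonincreasing. There is a unimodular random graph $G\succcurlyeq\mathbb Z^d$ with $\inf_{t\ge1}P_G(t)/g(t)>0$ if and only if $\int_1^\infty g<\infty$.*

Sections 2 and 3 prove Theorems A and C. Section 4 constructs the coupling behind Theorem B and gives an explicit counterexample on a regular tree. Section 5 transfers the construction to every nonamenable $G$, and Section 6 completes the proof of Theorem B.

## 2. Proof of Theorem A

As in [L18], we compress operators from $H$ to $G$. By (1), $\mathbf E_G\|f|_H\|^2_{m_H}=\|f\|_m^2$ for $f\in\ell^2(m)$. Hence, for bounded Borel $F\ge0$, the formula
$$\langle T_Ff,g\rangle_m=\mathbf E_G\big\langle F(\Delta_H)f|_H,\,g|_H\big\rangle_{m_H}$$
defines a positive operator of norm at most $\sup F$. Its diagonal is $T_F(x,x)=\bar F(x)$.

**Part (i).** Fix $\lambda>0$. Let $T$ and $T'$ be the operators $T_F$ for $F(s)=(\lambda-s)_+$ and $F(s)=\min\{1,(s-\lambda)_+\}$ respectively. The first function minus the second is at least $\lambda-s$. So for finitely supported $f$, the spectral theorem and (1) give
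$$\langle (T-T')f,f\rangle\ge\lambda\|f\|^2-\mathcal E_G(f). \tag{3}$$
Since $T$ and $T'$ are bounded, (3) extends to the form domain of $\Delta_G$.

On uniformly bounded equivariant operators, $\operatorname{Tr}A=\mathbf E\,A(o,o)$ satisfies $\operatorname{Tr}AB=\operatorname{Tr}BA$ [AL, §5]. Let $Q=\mathbf 1_{[0,\lambda]}(\Delta_G)$ and $Q^\perp=I-Q$. Then
$$\operatorname{Tr}T=\operatorname{Tr}QTQ+\operatorname{Tr}Q^\perp TQ^\perp .$$
Applying (3) to $f=Qu_o$ and taking expectations, we obtain
$$\operatorname{Tr}T\ \ge\ \operatorname{Tr}(\lambda-\Delta_G)_++\operatorname{Tr}QT'Q+\operatorname{Tr}Q^\perp TQ^\perp . \tag{4}$$
The last two terms are nonnegative. Every $F$ as in (i) has the form $c+\int(\lambda-s)_+\,\nu(d\lambda)$ with $\nu\ge0$. Integrating (4) against $\nu$ proves the inequality.

The stated condition for equality is clearly sufficient. Conversely, suppose equality holds in (2) for some $t>0$. Since
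$$e^{-ts}=\int_0^\infty t^2e^{-t\lambda}(\lambda-s)_+\,d\lambda ,$$
the last two terms of (4) vanish for almost every $\lambda$. A property that holds almost surely at the root holds almost surely at every vertex [AL, Lemma 2.3]. By Fubini's theorem, the following therefore holds almost surely, for almost every $\lambda$ and every $x$:

- the $\Delta_H$-spectral measure of $(Q\mathbf 1_x)|_H$ is carried by $[0,\lambda]$;
- the $\Delta_H$-spectral measure of $(Q^\perp\mathbf 1_x)|_H$ is carried by $[\lambda,\infty)$.

These two vectors sum to $\mathbf 1_x|_H$. Unless $\lambda$ is one of the countably many eigenvalues of $\Delta_H$, it follows that
$$\mathbf 1_{[0,\lambda]}(\Delta_H)(\mathbf 1_x|_H)=\big(\mathbf 1_{[0,\lambda]}(\Delta_G)\mathbf 1_x\big)\big|_H .$$
Evaluate at $y\in H$ and integrate against $se^{-s\lambda}d\lambda$. This gives $p_s(y,x;H)=p_s(y,x;G)$.

**Part (ii).** For finite $W$, let $\Delta^W$ be the principal submatrix of $\Delta_G$ indexed by $W$. Let $p^W_t(x)$ be the return probability of the walk killed on leaving $W$.

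Put $K^\circ=K\setminus\partial K$ and let $W\supseteq K$. No edge joins $K^\circ$ to $W\setminus K$. Deleting the rows and columns of $\partial K$ and using Cauchy interlacing gives
$$\operatorname{tr}e^{-t\Delta^W}\le|\partial K|+\operatorname{tr}e^{-t\Delta^{K^\circ}}+\operatorname{tr}e^{-t\Delta^{W\setminus K}} .$$
The last term is at most $\sum_{x\in W\setminus K}p^W_t(x)$. Subtracting this sum and letting $W$ exhaust $G$, we get
$$\sum_{x\in K}p_t(x;G)\le|\partial K|+\operatorname{tr}e^{-t\Delta^{K^\circ}} .$$

Let $(f_j)$ be an orthonormal eigenbasis of $\Delta^{K^\circ}$, with eigenvalues $\mu_j$. By (1), the expected $\Delta_H$-spectral measure of $f_j|_H$ is a probability measure with mean at most $\mathcal E_G(f_j)=\mu_j$. For $F(s)=e^{-ts}$, Jensen's inequality gives $e^{-t\mu_j}\le\langle T_Ff_j,f_j\rangle$. Summing over $j$ yields $\operatorname{tr}e^{-t\Delta^{K^\circ}}\le\sum_{x\in K^\circ}\bar p_t(x)$, which proves (ii).

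**Part (iii).** We use the standard variational formula
$$\langle(z+\Delta)^{-1}g,g\rangle=\sup_f\big[2\langle f,g\rangle-z\|f\|^2-\mathcal E(f)\big],$$
where $f$ ranges over finitely supported functions. Take $g=u_x$. By (1), the bracket for $G$ is at most the expectation of the bracket for $H$, evaluated at $f|_H$ and $g|_H$. That expectation is at most $\mathbf E_G\langle(z+\Delta_H)^{-1}g|_H,g|_H\rangle_{m_H}$. Taking the supremum over $f$ gives (iii). ∎

## 3. Proof of Theorem C

Let $m\equiv1$, and let $Z$ be a finite set whose outgoing edges have total conductance $b$. With $f=\mathbf 1_Z/\sqrt{|Z|}$, positivity of $e^{-t\Delta}$ and Jensen's inequality give
$$\sum_{x\in Z}p_t(x)\ge\langle e^{-t\Delta}f,f\rangle\ge e^{-tb/|Z|}. \tag{5}$$

Let $H$ be $\mathbb Z^d$, or $(\mathbb Z/n\mathbb Z)^d$ with $3\mid n$ and $n\ge6$. Let $X$ be the set of vertices all of whose coordinates are divisible by $3$. Form $G_k$ by adding, for each $x\in X$, $k$ *twins* of $x$. These are new vertices joined to exactly the $2d$ neighbours of $x$.

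When $H=\mathbb Z^d$, the group $(3\mathbb Z)^d$ acts freely on $G_k$ with $k+3^d$ vertex orbits. Choosing the orbit of the root uniformly makes $G_k$ unimodular.

Every vertex of $G_k$ lies in a copy of $H$, because a twin of $x$ can take the place of $x$. Since $H$ is transitive, $G_k\succcurlyeq H$.

Let $Z_x$ consist of $x$, its neighbours and its twins. The sets $Z_x$ are disjoint. Each has more than $k$ vertices and exactly $2d(2d-1)$ outgoing edges. By (5),
$$P_{G_k}(t)\ge\frac{e^{-2d(2d-1)t/k}}{k+3^d}. \tag{6}$$

**Part (a).** Take $d=3$, an integer $t\ge27$, $k=30t$ and $n\ge18\sqrt t$. Then (6) gives $P_{G_k}(t)\ge1/(31et)>1/(85t)$. The return probability on the $n$-cycle is
$$\frac1n\sum_{-n/2<j\le n/2}e^{-4t\sin^2(\pi j/n)}\le\frac1n\sum_{j\in\mathbb Z}e^{-16tj^2/n^2}\le\frac1n+\frac{\sqrt\pi}{4\sqrt t}\le\frac1{2\sqrt t}.$$
Hence $P_H(t)\le t^{-3/2}/8$, and $P_{G_k}(t)/P_H(t)\ge8\sqrt t/85$. This is unbounded in $t$. It already exceeds $1$ for $t=144$, $n=216$, $k=4320$.

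**Part (b).** If $\int g<\infty$, then $\sum_{j\ge0}2^jg(2^j)<\infty$. Let $G=G_{2^j}$ with probability $c\,2^jg(2^j)$, where $c$ is the normalizing constant. For $2^j\le t<2^{j+1}$, (6) gives
$$P_G(t)\ge c\,e^{-8d^2}g(t)/(1+3^d).$$

Conversely, let $G\succcurlyeq\mathbb Z^d$. Apply Theorem A(iii) to each realization, with $H$ the copy of $\mathbb Z^d$ together with the other vertices of $G$ as isolated vertices. Letting $z\downarrow0$ and taking expectations gives
$$\int_0^\infty P_G(t)\,dt\le\int_0^\infty p_t(o;\mathbb Z^d)\,dt<\infty .$$
So $g$ must be integrable. ∎

## 4. A coupling on regular trees

### 4.1 Gluing local laws

We use the standard construction of Markov fields on a locally finite tree. Suppose each vertex $v$ has a law $\pi_v$ for assigning states, from finite sets, to its incident edges. Suppose also that for each edge $e=uv$, the laws $\pi_u$ and $\pi_v$ give $e$ the same marginal $\pi_e$.

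Choose a root and sample from its law. Then proceed outwards, sampling at each $v$ from $\pi_v$ conditioned on the state of the parent edge. For a finite subtree $K$ containing the root, the states of the edges meeting $K$ have law
$$\prod_{v\in K}\pi_v\Big/\prod_{e\in E(K)}\pi_e \qquad (0/0=0).$$
Consequently the resulting law does not depend on the root, has marginal $\pi_v$ at each $v$, and commutes with isomorphisms. We call this construction *gluing*.

### 4.2 Stars dominate an almost perfect matching

Let $\mathbb T_D$ be the $D$-regular tree. As in Mester's example [M], the coupling below works by orienting a tree away from a root.

**Lemma 1.** *Let $k\ge2$ and $D\ge k+2$. There are random edge sets $M\subseteq S$ of $\mathbb T_D$, each with an $\operatorname{Aut}(\mathbb T_D)$-invariant law, such that:*

- *$M$ is a matching, and each vertex is unmatched with probability $\eta=(k+1)/D$;*
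- *every vertex lies in a component of $S$ that is a star with $k$ edges.*

*Proof.* Let $\mathcal M$ be the set of matchings in which every vertex has exactly $k+1$ unmatched neighbours. Here the *type* of a vertex is "matched" or "unmatched".

Let $\mathcal S$ be the set of spanning subgraphs whose components are stars with $k$ edges, such that every edge outside the subgraph joins two centres or two leaves. Here the *type* of a vertex is "centre" or "leaf".

*Invariant laws.* Let the state of an edge record the type of each endpoint and whether the edge is present.

For $\mathcal M$, define $\pi_v$ as follows. Declare $v$ unmatched with probability $\eta$. Choose its $k+1$ unmatched neighbours uniformly. If $v$ is matched, choose its partner uniformly among its other neighbours.

For $\mathcal S$, with probability $1/(k+1)$ let $v$ be a centre with $k$ uniformly chosen leaf neighbours. Otherwise let $v$ be a leaf with one uniformly chosen centre neighbour. The edges present are those joining a centre to a leaf.

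By symmetry, the marginals on an edge $uv$ agree on states in which both endpoints have the same type. The state "$v$ unmatched, $u$ matched" has probability $\eta(1-\eta)$ under both $\pi_u$ and $\pi_v$. The state "$v$ centre, $u$ leaf" has probability $k/((k+1)D)$ under both. Gluing therefore gives invariant laws $\mu_{\mathcal M}$ and $\mu_{\mathcal S}$.

Fix a vertex $o$, and let $\gamma$ be a Haar-random element of its stabilizer, which is compact. In each of $\mathcal M$ and $\mathcal S$, the type of a vertex determines the number of its incident edges in each state. So two configurations in which $o$ has the same type differ by an automorphism fixing $o$, built level by level. It follows that each invariant law, conditioned on the type of $o$, is the law of $\gamma\xi$ for any fixed configuration $\xi$ in which $o$ has that type.

*Containment.* We claim that for every $M_0\in\mathcal M$ there is $S_0\in\mathcal S$ containing $M_0$ in which $o$ has either prescribed type.

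Root the tree at $o$. Every vertex has at least $k$ unmatched children. Suppose that $v$ has been declared a centre or a leaf and is not matched to its parent; initially $v=o$. If $v$ is matched, let $u$ be its partner, which is a child of $v$. Otherwise let $u$ be any unmatched child of $v$.

- If $v$ is a centre, join $v$ to $u$ and to $k-1$ further unmatched children of $v$.
- If $v$ is a leaf, join $v$ to $u$, and join $u$ to $k-1$ unmatched children of $u$.

This creates a star with $k$ edges. The only edge of $M_0$ that can meet it is $vu$, which it contains. Hence if $v'$ is a child of a vertex of the star and lies outside the star, then $v'$ is not matched to its parent. Give each such $v'$ the type of its parent, centre or leaf, and repeat the procedure at $v'$. The result is the required $S_0$.

*The coupling.* Sample the two types of $o$ with their probabilities under $\mu_{\mathcal M}$ and $\mu_{\mathcal S}$. Take a pair $M_0\subseteq S_0$ with these types. Put $(M,S)=(\gamma M_0,\gamma S_0)$, with $\gamma$ independent of the types. ∎

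### 4.3 An explicit counterexample

This example is not needed for Theorem B, but it shows the mechanism using conductances $0$ and $1$. Take $k=39$ and $D=10^4$.

By gluing, choose an invariant perfect matching of $\mathbb T_{D+1}$, and call its edges *rungs*. Colour the vertices black and white so that exactly the rungs join different colours, choosing between the two such colourings by a fair coin. The monochromatic components are copies of $\mathbb T_D$.

In each white component, let a fair coin choose one bipartition class, whose vertices we call *leaky*. Independently sample $(M,S)$ there from Lemma 1. Let $w_1$ be the indicator of the black edges, the rungs at leaky vertices, and $S$. Define $w_2$ in the same way with $M$. Then $w_1\ge w_2$, and each law is invariant.

With probability $1/4$, the root lies in a star of $S$ with a leaky centre. Such a star has $40$ vertices and one outgoing open edge. By (5) and mass transport,
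$$P_1(40)\ge 1/(160e)>0.0022 .$$

Under $w_2$, the root is isolated with probability $\eta/4=0.001$. Every other cluster is a black tree with a path of at most two edges attached to each vertex. On such a cluster, the Cauchy–Schwarz inequality gives
$$\|f\|^2\le6\sum_{x\text{ black}}f(x)^2+5\,\mathcal E_{\rm paths}(f)\le5\,\mathcal E(f).$$
The second step uses that the bottom of the Laplacian spectrum of $\mathbb T_D$ is $D-2\sqrt{D-1}\ge6/5$. Thus
$$P_2(40)\le0.001+e^{-8}<0.0014<P_1(40).$$
By norm continuity of $e^{-t\Delta}$, the strict inequality survives adding a small positive constant to all conductances.

## 5. Every nonamenable graph

**Proposition 2.** *Let $G$ be a nonamenable unimodular transitive graph. Let $\varphi,\psi:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing. Suppose that $\varphi(1)>0$, and that $\varphi(s)\to0$ and $s\psi(s)\to0$ as $s\to\infty$. Then there is a monotone pair, taking three positive values, with*
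$$\mathbf E\,\varphi(\Delta_{w_1})(o,o)>\mathbf E\,\psi(\Delta_{w_2})(o,o).$$

We simulate the vertices of $\mathbb T_D$ by finite connected sets with very large conductances. Let $d\ge3$ be the degree of $G$. "Invariant" refers to $\operatorname{Aut}(G)$. Each random choice below uses fresh independent randomness.

We use the following form of the mass-transport principle. Let $\mathcal Z$ be a random family of disjoint finite vertex sets, and let $a,b\ge0$ be random functions, all jointly invariant. If $\sum_Za\le\sum_Zb$ for every $Z\in\mathcal Z$, then
$$\mathbf E\big[a(o);\,o\in\textstyle\bigcup\mathcal Z\big]\le\mathbf E\big[b(o);\,o\in\bigcup\mathcal Z\big]. \tag{7}$$
Indeed, mass transport allows us to replace $a(o)$ and $b(o)$ by their averages over the set containing $o$.

### Step 1: a forest and its cells

Benjamini, Lyons and Schramm [BLS, Theorem 3.10, applied with $\omega=G$] proved that $G$ contains an invariant random forest $\mathfrak F$ that is almost surely nonempty and has positive edge-isoperimetric constant. The forest need not be spanning.

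Conditioning on an invariant event of positive probability, we obtain a constant $h>0$ such that at least $h|K|$ edges of $\mathfrak F$ leave every finite $K\subseteq V(\mathfrak F)$. In particular, all trees of $\mathfrak F$ are infinite. Put $\rho=\mathbf P(o\in\mathfrak F)>0$.

Let each vertex outside $\mathfrak F$ point to a uniformly chosen neighbour that is closer to $\mathfrak F$. Group the vertices of $G$ according to the vertex of $\mathfrak F$ at which their pointer path ends. This partitions $G$ into connected *cells*, each containing one vertex of $\mathfrak F$.

By mass transport, the expected number of pointer paths ending at $o$ is $1$. So all cells are almost surely finite. Let $U_o$ be the cell containing $o$.

Now fix integers $k\ge2$ and $N$ with
$$D:=\lfloor hN/2\rfloor\ge k+2,$$
and put $\kappa=kN$. The constants $h,\rho$ and the law of $|U_o|$ do not depend on $k$ or $N$.

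### Step 2: blocks

We partition $\mathfrak F$ invariantly into subtrees, called *blocks*, with between $N$ and $dN$ vertices.

Give independent uniform labels to all $N$-vertex subtrees of $\mathfrak F$. Accept a subtree if it meets no accepted subtree of smaller label. Each subtree meets boundedly many others, so almost surely there is no infinite chain of successively intersecting subtrees with decreasing labels. The rule is therefore well defined, and it gives a maximal disjoint family.

By maximality, each remaining component of $\mathfrak F$ has fewer than $N$ vertices. Attach it to a uniformly chosen accepted subtree adjacent to it in $\mathfrak F$. All pieces are now finite and have at least $N$ vertices.

A piece with $n>dN$ vertices has an edge whose removal leaves two parts of size at least $N$. Indeed, the largest branch at a centroid has between $(n-1)/d\ge N$ and $n/2$ vertices. Cut a uniformly chosen such edge, and repeat until all pieces have at most $dN$ vertices.

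Contracting the blocks gives a forest $\mathfrak T$ with all degrees in $[hN,d^2N]$. We identify its edges with the corresponding edges of $\mathfrak F$. The *territory* of a block is the union of the cells of its vertices. The territories are finite and connected, and they partition $G$.

### Step 3: regular trees and a sink

At a block of degree $n$ in $\mathfrak T$, consider a uniformly random set of incident edges of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, each size having probability $1/2$. Every edge has marginal $1/2$, so these laws can be glued.

Colour each tree of $\mathfrak T$ black and white so that exactly the selected edges join different colours. A fair coin chooses between the two such colourings. Every block then has at least $D$ neighbours of each colour.

Next consider a white block with $n$ white neighbours, so that $D\le n\le d^2N$. With probability $n/(d^2N)$, select $D$ of these $n$ edges uniformly; otherwise select none. Every white edge has marginal $D/(d^2N)$, so these laws can also be glued.

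The edges selected in this second round form disjoint copies of $\mathbb T_D$. Call these trees, their blocks and their territories *active*. Given the cells and blocks, each block is active with probability at least
$$\frac12\cdot\frac D{d^2N}\ge\frac h{8d^2}. \tag{8}$$

Let $W$ be the union of the territories of the inactive blocks. Every block has at least two black neighbours in the forest $\mathfrak T$, and black blocks are inactive. Hence every component of the induced graph $G[W]$ is infinite.

In each active tree, a fair coin chooses one bipartition class, whose blocks we call *leaky*. Each leaky block chooses uniformly one edge of $\mathfrak T$ leading to a black block, called its *leak*. A leak joins an active territory to $W$.

Everything constructed so far is jointly invariant. We call it the *environment*.

### Step 4: the conductances

Independently on each active tree, sample $(M,S)$ from Lemma 1. To do so, identify the tree with $\mathbb T_D$ using a fixed enumeration of $V(G)$.

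The conditional law of $M$ given the environment does not depend on these identifications, and neither does that of $S$. Therefore each of the pairs (environment, $M$) and (environment, $S$) is invariant. We apply (7) only to these two pairs separately.

Let $\omega_1$ consist of the edges of $G$ inside $W$, the edges inside a single active territory, and the edges of $S$. Define $\omega_2\subseteq\omega_1$ in the same way with $M$. No leak belongs to $\omega_1$. For $L\ge1$ put
$$w_i^L(e)=\begin{cases}L&\text{if }e\in\omega_i,\\ \kappa&\text{if $e$ is a leak},\\ 1/L&\text{otherwise.}\end{cases}$$
Then $(w_1^L,w_2^L)$ is a monotone pair.

### Step 5: the limit $L\to\infty$

Fix $i$ and a realization. Let $Z_o$ be the $\omega_i$-cluster of $o$, and let $\ell(Z)$ be the number of leaks at a finite cluster $Z$. We claim that for every continuous $F$ vanishing at infinity,
$$\lim_{L\to\infty}F(\Delta_{w_i^L})(o,o)=\begin{cases}|Z_o|^{-1}F\big(\kappa\,\ell(Z_o)/|Z_o|\big)&\text{if }|Z_o|<\infty,\\0&\text{otherwise.}\end{cases} \tag{9}$$

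Write $\Delta_{w_i^L}=LA+B+B'/L$, where $A,B,B'$ are the bounded Laplacians contributed by the three classes of edges. The vectors $\mathbf 1_Z/\sqrt{|Z|}$, for finite clusters $Z$, form an orthonormal basis of $\ker A$. Let $\Pi$ be the orthogonal projection onto $\ker A$. Every leak joins a finite cluster to an infinite one. So $\Pi B\Pi$ is diagonal in this basis, with entries $\kappa\ell(Z)/|Z|$. Put
$$R=\Pi(I+\Pi B\Pi)^{-1}\Pi .$$

For any $g\in\ell^2$, the vector $g-(I+B)Rg$ is orthogonal to $\ker A$, so it lies in the closure of the range of $A$. Hence the vectors
$$g=(I+B)f+Au,\qquad f\in\ker A,\ u\in\ell^2,$$
are dense. For such a vector, $Rg=f$ and
$$(I+\Delta_{w_i^L})(f+u/L)=g+O(1/L).$$
The operators $(I+\Delta_{w_i^L})^{-1}$ are contractions, so they converge strongly to $R$.

Write $F(s)=\tilde F(1/(1+s))$, with $\tilde F$ continuous on $[0,1]$ and $\tilde F(0)=0$. Polynomial approximation gives $F(\Delta_{w_i^L})\to\tilde F(R)$ strongly. This proves (9).

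By bounded convergence, the limits
$$I_1=\lim_{L\to\infty}\mathbf E\,\varphi(\Delta_{w_1^L})(o,o),\qquad I_2=\lim_{L\to\infty}\mathbf E\,\psi(\Delta_{w_2^L})(o,o)$$
are the expectations of the corresponding right sides of (9). It remains to arrange that $I_1>I_2$.

### Step 6: the estimates

**Lower bound for $I_1$.** A finite cluster of $\omega_1$ is the union of the $k+1$ territories of a star. Call it *good* if the centre of the star is leaky. A good cluster $Z$ satisfies
$$\ell(Z)=1,\qquad |Z|\ge(k+1)N\ge\kappa,\qquad |Z\cap V(\mathfrak F)|\le(k+1)dN\le2d\kappa .$$
Apply (7) to the good clusters, with $a=1/|Z|$ on $Z$ and $b=\mathbf 1_{V(\mathfrak F)}/(2d\kappa)$. By (8) and the fair choice of the leaky class,
$$\kappa I_1\ \ge\ \kappa\,\varphi(1)\,\mathbf E\big[|Z_o|^{-1};Z_o\text{ good}\big]\ \ge\ \frac{\varphi(1)}{2d}\,\mathbf P(o\in\mathfrak F,\ Z_o\text{ good})\ \ge\ \frac{\varphi(1)\rho h}{32d^3}. \tag{10}$$

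**Upper bound for $I_2$.** A finite cluster of $\omega_2$ is either a *monomer*, the territory of an unmatched active block, or a *dimer*, the union of two matched territories.

A monomer contains at least $N$ vertices of $\mathfrak F$. By (7) and Lemma 1, monomers contribute to $I_2$ at most
$$\frac{\psi(0)}N\,\mathbf P(o\in\mathfrak F,\ Z_o\text{ a monomer})\le\frac{\psi(0)(k+1)}{ND}.$$

A dimer has exactly one leak. Put $\chi(s)=s\psi(s)$, which is bounded and tends to $0$ at infinity. By (9), dimers contribute
$$\kappa^{-1}\,\mathbf E\big[\chi(\kappa/|Z_o|);\ Z_o\text{ a dimer}\big].$$

Fix $r\ge1$. A dimer $Z$ is a union of at most $2dN$ cells. If $|Z|>4dNr$, then at least half of its vertices lie in cells with more than $r$ vertices. So (7) gives
$$\mathbf P(Z_o\text{ a dimer},\ |Z_o|>4dNr)\le2\,\mathbf P(|U_o|>r).$$
Every other dimer has $\kappa/|Z|\ge k/(4dr)$. Altogether,
$$\kappa I_2\le2\|\chi\|_\infty\,\mathbf P(|U_o|>r)+\sup_{s\ge k/(4dr)}\chi(s)+\frac{\psi(0)\,k(k+1)}{\lfloor hN/2\rfloor}. \tag{11}$$

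**Choice of parameters.** The right side of (10) is a positive constant $c$ that does not depend on $r$, $k$ or $N$. Choose $r$, then $k$, then $N$, so that each of the three terms in (11) is less than $c/3$. Then $I_1>I_2$, and $(w_1^L,w_2^L)$ is the required pair for large $L$. This proves Proposition 2. ∎

## 6. Proof of Theorem B

**Part (a).** Conditionally on $w$, the network $H$ is subordinate to $G$ with masses $\alpha$ and conductances $\alpha w$. Apply Theorem A(ii), take expectations, and divide by $|K|$. The invariance of each marginal law gives
$$\mathbf E\,p_t(o;w)\le\mathbf E[p_t(o;H)\mid o\in H]+\frac{|\partial K|}{|K|}.$$
By amenability, the last term can be made arbitrarily small.

**Part (b).** The first assertion is Proposition 2 with $\varphi(s)=e^{-Cs}$ and $\psi(s)=Ce^{-s}$.

For the second, choose for each $j\ge1$ a three-valued monotone pair $(w_1^j,w_2^j)$ whose expected return probabilities satisfy
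$$A_j:=P_1^j(j)>jP_2^j(1).$$
Choose probabilities $a_j>0$, summing to $1$, with $a_{j+1}=a_jA_j/(2j)$. Since $A_j\le1$, this is possible, and $\sum_{i>j}a_i\le a_jA_j/j$.

For each $i$, we have $P_2^i(t)\to0$ as $t\to\infty$. This is because a Laplacian with positive conductances on an infinite connected graph has trivial kernel in $\ell^2$. We may therefore choose $t_j\uparrow\infty$ inductively so that $w_1^j\le t_j$ and
$$P_2^i(t_j/t_i)\le a_jA_j/j\qquad\text{for all }i<j.$$

Let $(w_1,w_2)=(w_1^j,w_2^j)/t_j$ with probability $a_j$. This is a monotone pair with values in $(0,1]$. Splitting the following sum into $i<j$, $i=j$ and $i>j$, we get
$$P_2(t_j)=\sum_ia_iP_2^i(t_j/t_i)\le3a_jA_j/j .$$
Return probabilities are nonincreasing in time. So for $j\ge C$,
$$P_1(Ct_j)\ge P_1(jt_j)\ge a_jA_j .$$
Hence $P_1(Ct_j)/P_2(t_j)\ge j/3\to\infty$.

**Part (c).** We have $\mathbf EP_i(\tau)=\mathbf E\,(I+\Delta_{w_i})^{-a}(o,o)$.

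For $a=1$, the inequality follows from Theorem A(iii), applied to each realization with the deterministic subordinate network $H=(G,w_2)$. For $0<a<1$, it follows in the same way from
$$(1+s)^{-a}=\frac{\sin\pi a}{\pi}\int_1^\infty\frac{(z-1)^{-a}}{z+s}\,dz .$$
For $a>1$, Proposition 2 with $\varphi(s)=\psi(s)=(1+s)^{-a}$ gives a monotone pair that violates the inequality. ∎
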